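\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dg}[1]{\langle #1\rangle}

\title{The condition number of a randomly perturbed polynomial system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take any system of $n$ homogeneous equations of bounded degree in $n+1$ complex variables, with polynomially bounded coefficients. Add an independent random sign to the real and the imaginary part of each coefficient. We show that, with high probability, all but a polynomially small fraction of the exponentially many zeros have condition number polynomial in $n$. If the degrees are at least two, then with probability $1-4^{-n+o(n)}$ every zero is simple. It follows that an approximate zero can be found in polynomial time with high probability. This solves the smoothed version of Smale's 17th problem in bounded degree when the noise is discrete.
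\end{abstract}

\section{Introduction}

\subsection{The condition number}

Let $F=(f_1,\dots,f_n)$ be a system of complex forms in $x_0,\dots,x_n$, of degrees $d_1,\dots,d_n$. A generic system has
$$D:=d_1\cdots d_n$$
zeros in projective space. For a zero $\zeta$, represented by a unit vector, put
$$\nu(F,\zeta):=\big\|(F'(\zeta)|_{\zeta^\perp})^{-1}\big\|,$$
with $\nu=\infty$ if the derivative is singular. This quantity plays the role of the norm of the inverse of a matrix. The \emph{condition number} of Shub and Smale is
$$\mu(F,\zeta):=\|F\|\,\big\|(F'(\zeta)|_{\zeta^\perp})^{-1}\operatorname{diag}(\sqrt{d_i})\big\|,$$
where $\|F\|$ is the Bombieri--Weyl norm. It controls how far $\zeta$ moves when $F$ is changed, how close to $\zeta$ Newton's method must start, and how many steps a homotopy method takes \cite{BCSS}.

We write $W_t(F)$ for the number of zeros with $\nu(F,\zeta)\le t$. These zeros are simple, so $W_t(F)\le D$ by B\'ezout's theorem. If equality holds, then $F$ has no other zeros.

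\subsection{Effect of noise}

Smoothed analysis rests on the principle, due to Spielman and Teng \cite{ST}, that a little random noise makes any input well conditioned. Most results of this kind assume that the noise has a density, which digital noise does not. Tao and Vu \cite{TV} removed this assumption for linear equations. They proved that if $M$ is an integer matrix with entries at most $n^C$ and $N_n$ is a random sign matrix, then for each $A$ there is $B$ with
$$\P(\|(M+N_n)^{-1}\|\ge n^B)\le n^{-A}.$$
They also drew attention to the problem of proving smoothed complexity bounds under discrete noise.

The linear theory has since become very precise. See \cite{RV} and \cite{JSS} for the least singular value without and with a large shift, \cite{HC} for the sharp Spielman--Teng inequality, and \cite{Tik,HSW} for the probability of singularity.

The central nonlinear example is Smale's 17th problem \cite{Sm}, which asks for an approximate zero of $F$ in polynomial time on average. For Gaussian systems it was solved by Beltr\'an and Pardo with a randomized algorithm (see \cite{BP}) and by Lairez \cite{La} with a deterministic one. B\"urgisser and Cucker \cite{BC} gave the smoothed analysis with Gaussian noise. These proofs integrate against the Gaussian density and use its unitary invariance.

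Much less is known for other distributions. The estimates of Erg\"ur, Paouris and Rojas \cite{EPR} for real systems need an anticoncentration hypothesis that excludes atoms. The closest work to ours is that of Nguyen \cite{Ng}. It allows sign coefficients and some perturbed systems, but it concerns real zeros, and its bound carries a factor exponential in $n$. Kozma and Zeitouni \cite{KZ} study common zeros of sign polynomials when the number of variables is fixed and the degree grows.

In this paper we prove the discrete counterpart of the B\"urgisser--Cucker estimate, with the same exponent in the tail, and deduce a polynomial smoothed complexity bound. To our knowledge the results are new even for a system consisting of noise alone.

\subsection{Standing assumptions}

We fix positive constants $d$ and $C$, assume $d_i\le d$, and take $n$ large. The unperturbed system $P$ has coefficients of absolute value at most $n^C$ and is otherwise arbitrary. After rescaling, this says that the noise is at least inverse polynomial relative to the input. A polynomial bound on $\nu$ then gives one on $\mu$.

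A \emph{complex sign} is a random variable uniform on $\{\pm1\pm\ii\}$. The noise $\Xi$ is the system in which every monomial of every equation has an independent complex sign as its coefficient. Implied constants may depend on all fixed parameters, and $U\ll V$ means $U=O(V)$. An exponent named $K$, $K_0$ or $K_1$ depends only on the parameters stated.

\section{The results}

\subsection{Continuous noise}

Let $G$ be a standard Gaussian system for the Bombieri--Weyl norm.

\begin{theorem}[\cite{BC}]\label{thm:BC}
For every system $P$, the mean of $\nu(P+G,\zeta)^2$ over the $D$ zeros of $P+G$ has expectation $O(n)$. In particular,
$$\E\Big(1-\frac{W_t(P+G)}{D}\Big)=O\Big(\frac n{t^2}\Big).$$
\end{theorem}

\subsection{Discrete noise}

\begin{theorem}\label{thm:discrete}
For all $d$ and $C$ there is a constant $K$ with the following property. Let $F=P+\Xi$ and suppose that $2\le d_i\le d$ for all $i$. Then for every $t>0$,
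\begin{align}
\E\Big(1-\frac{W_t(F)}{D}\Big)&\le \frac{n^K}{t^2}+4^{-n+o(n)},\label{eq:most}\\
\P\big(W_t(F)<D\big)&\le \frac{n^KD}{t^2}+4^{-n+o(n)}.\label{eq:all}
\end{align}
If some of the equations are linear, the same bounds hold for $t\le n^A$. Here $A$ is any fixed number, and $K$ does not depend on $A$.
\end{theorem}

Markov's inequality turns \eqref{eq:most} into a nonlinear version of the theorem of Tao and Vu.

\begin{corollary}\label{cor:cond}
For all $d,C,A$ there is $B$ such that, with probability at least $1-n^{-A}$, the system $P+\Xi$ has at least $(1-n^{-A})D$ zeros with condition number at most $n^B$.
\end{corollary}

Kahn, Koml\'os and Szemer\'edi \cite{KKS} proved that a random sign matrix is singular with exponentially small probability. The next statement is the analogue for discriminants and resultants.

\begin{corollary}\label{cor:res}
Suppose that all degrees lie between $2$ and $d$.
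\begin{itemize}
\item[(a)] With probability at least $1-4^{-n+o(n)}$, the system $P+\Xi$ has exactly $D$ zeros, all simple.
\item[(b)] If $n+1$ forms in $n+1$ variables are perturbed in the same way, they have a common nontrivial zero with probability at most $4^{-n+o(n)}$.
\end{itemize}
\end{corollary}

The rate in (b) cannot be improved. If each unperturbed form has coefficient $-1-\ii$ at $x_0^{d_i}$, then $(1,0,\dots,0)$ is a common zero with probability $4^{-n-1}$. The algorithmic consequence of Theorem~\ref{thm:discrete} is stated in Section~\ref{sec:smooth}.

\subsection{The general result}

All but one of the equations cut out a curve. We will show that at every point of this curve the value of the remaining equation behaves as if it had a bounded density. This part of the argument uses no algebraic structure of $P$.

For a complex random variable $Y$, let
$$Q(Y,r):=\sup_{a\in\C}\P(|Y-a|\le r).$$
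Adding an independent variable to $Y$ does not increase $Q$. Covering a disc by smaller discs gives
\begin{equation}\label{eq:cover}
Q(Y,ur)\le 9u^2Q(Y,r)\qquad(u\ge1).
\end{equation}
Let $\Delta=\{x\in\C^n:|x|_\infty\le1\}$. Split $\{1,\dots,n\}$ into sets $I_1,I_2$ whose sizes differ by at most one. With independent complex signs $\xi,\xi_j,\xi_{jl}$, put
$$\ell(x)=\sum_{j=1}^n\xi_jx_j,\qquad q(x)=\sum_{j\in I_1,\ l\in I_2}\xi_{jl}x_jx_l .$$
Let $(\xi^{(i)},\ell^{(i)},q^{(i)})$, $1\le i\le n-1$, be independent copies of $(\xi,\ell,q)$. Lipschitz constants below refer to $|\cdot|_\infty$.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\lambda\ge1$ there is a constant $K_1$ such that the following holds for all fixed $B,L>0$. Let $p_1,\dots,p_{n-1}:2\Delta\to\C$ be deterministic functions. In each part, assume that every $g_i$ is $n^\lambda$-Lipschitz on $2\Delta$ for every choice of the signs.
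\begin{itemize}
\item[(a)] Let $g_i=p_i+\xi^{(i)}+\ell^{(i)}$. With probability at least $1-4^{-n+o(n)}$, every common zero $x\in\Delta$ of $g_1,\dots,g_{n-1}$ satisfies
\begin{equation}\label{eq:poly}
Q(\ell(x),n^{-B})\le n^{K_1}\,n^{-2B}.
\end{equation}
\item[(b)] Let $g_i=p_i+\xi^{(i)}+\ell^{(i)}+q^{(i)}$. With probability at least $1-4^{-n+o(n)}$, every common zero $x\in\Delta$ of $g_1,\dots,g_{n-1}$ satisfies
\begin{equation}\label{eq:exp}
Q(\ell(x)+q(x),e^{-Ln})\le n^{K_1+1}e^{-2Ln}.
\end{equation}
\end{itemize}
The $o(n)$ terms are uniform in the $p_i$.
\end{theorem}

\begin{remark}
In \eqref{eq:poly} and \eqref{eq:exp} the point $x$ is fixed and the signs are fresh. It is essential that $K_1$ does not depend on $B$. For matrices, any bound that is polynomially small at some polynomial scale is enough, because $n-1$ linear equations leave only one point to test. Here the bound must be proportional to the area of the disc, since it will be integrated over a curve. Part (b) goes below the scale $2^{-n}$, where no such bound is possible for a linear form.
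\end{remark}

\section{Proof of Theorem \ref{thm:discrete}}

We deduce Theorem~\ref{thm:discrete} from Theorem~\ref{thm:main}. The idea is to add a tiny continuous noise, count the badly conditioned zeros with the area formula, and then remove the extra noise. In this section, exponents written $O(1)$ depend only on $d$ and $C$.

\subsection{Charts and small perturbations}

Setting $x_k=1$ turns $F$ into a system in $n$ affine variables. Every projective point lies in $\Delta$ in at least one of these $n+1$ charts. Suppose that $\zeta$ is a zero lying in $2\Delta$ in the $k$th chart, and let $M$ be the $n$ by $n$ affine Jacobian there. Then
\begin{equation}\label{eq:chart}
n^{-O(1)}\|M^{-1}\|\le\nu(F,\zeta)\le n^{O(1)}\|M^{-1}\|.
\end{equation}
To see this, let $X$ be the representative with $X_k=1$. Euler's identity gives $F'(X)X=0$. So $F'(X)|_{X^\perp}$ is the composition of $M$ with the map $v\mapsto v-v_kX$. This map and its inverse have norm $O(\sqrt n)$. Normalizing $X$ multiplies row $i$ by $|X|^{1-d_i}$.

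\begin{lemma}\label{lem:pert}
There is $K_0=K_0(d,C)$ with the following property. Let $t\ge1$. Let $F,H$ have coefficients at most $n^C+3$ in absolute value, which differ by at most $\eps\le n^{-K_0}t^{-2}$. Then there is an injection $\zeta\mapsto\zeta'$ from the zeros of $F$ with $\nu(F,\zeta)\le t$ to the zeros of $H$ such that
$$\nu(H,\zeta')\le n^{K_0}t,\qquad \operatorname{dist}(\zeta,\zeta')\le n^{K_0}\eps t .$$
\end{lemma}

\begin{proof}
Choose a chart with $\zeta\in\Delta$. By \eqref{eq:chart}, $\|M^{-1}\|\le u$ for some $u=n^{O(1)}t$. Continue $\zeta$ along the systems $F+s(H-F)$, $0\le s\le1$.

While the zero stays in $2\Delta$ and the inverse Jacobian has norm at most $2u$, its speed is at most $n^{O(1)}\eps u$. The total change of the Jacobian is then at most $n^{O(1)}\eps u$ as well. For large $K_0$ the displacement is less than $1/2$ and the change of the Jacobian is less than $1/(4u)$. So both conditions persist up to $s=1$, and the two estimates follow.

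The paths consist of simple zeros. By the implicit function theorem, the set of times at which two paths agree is open and closed. Distinct paths therefore never meet.
\end{proof}

\subsection{Counting zeros along a curve}

Suppose first that all $d_i\ge2$. We may assume $n^{K_0}\le t\le(4d)^n$. Smaller $t$ are trivial once $K\ge2K_0$. Larger $t$ follow by monotonicity, since $n^KD(4d)^{-2n}\le4^{-n}$.

Put $\eps=(4d)^{-2n}$, and let
$$H=(h_1,\dots,h_n)=F+\eps U,$$
where the coefficients of $U$ are independent of $\Xi$ and of each other, and uniform in the unit disc. Almost surely $H$ has exactly $D$ zeros, all simple. By Sard's theorem, almost surely any $n-1$ of its equations have a Jacobian of full rank at all their common zeros, in every chart.

Fix a chart $k$ and an index $i$. Let $\mathcal C$ be the part in $\Delta$ of the smooth curve defined by the $h_j$ with $j\ne i$, and let $\tau$ denote a unit tangent vector. For each coordinate $j$ and each $w\in\C$, B\'ezout's theorem allows at most $D$ points of $\mathcal C$ with $x_j=w$ and $\tau_j\ne0$. The area formula gives
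\begin{equation}\label{eq:area}
\operatorname{Area}(\mathcal C)=\sum_{j=1}^n\int_{\mathcal C}|\tau_j|^2\,dA\le\pi nD .
\end{equation}

Let $\mathcal G_{k,i}$ be the event that every $x\in\mathcal C$ satisfies \eqref{eq:exp} with $e^{-Ln}=\eps$. It does not depend on $h_i$. Condition on $U$ and on the signs that do not occur in the copies of $\xi,\ell,q$. Theorem~\ref{thm:main}(b), with $\lambda=C+d+1$, then shows that $\mathcal G_{k,i}$ fails with probability at most $4^{-n+o(n)}$.

For $s>0$, let $Z_{k,i}(s)$ be the number of $x\in\mathcal C$ with $h_i(x)=0$ and $|h_i'(x)\tau|\le s$. Write $h_i=h+\eps\gamma$, where $\gamma$ is the constant coefficient of the $i$th equation of $U$ in this chart. Averaging over $\gamma$ alone, the area formula for $h:\mathcal C\to\C$ gives
$$\E_\gamma Z_{k,i}(s)=\frac1{\pi\eps^2}\int_{\mathcal C}\mathbf 1_{|h|\le\eps}\,\mathbf 1_{|h'\tau|\le s}\,|h'\tau|^2\,dA
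\le\frac{s^2}{\pi\eps^2}\int_{\mathcal C}\mathbf 1_{|h|\le\eps}\,dA .$$
Now average over the signs of the $i$th equation. On $\mathcal G_{k,i}$, each $x\in\mathcal C$ has $|h(x)|\le\eps$ with probability at most $n^{K_1+1}\eps^2$. With \eqref{eq:area} this yields
\begin{equation}\label{eq:Z}
\E\big(Z_{k,i}(s)\mathbf 1_{\mathcal G_{k,i}}\big)\le n^{K_1+2}Ds^2 .
\end{equation}

\subsection{Removing the continuous noise}

Put $t'=n^{-K_0}t$. Since $\eps\le t^{-2}$, Lemma~\ref{lem:pert}, applied from $H$ to $F$, gives $W_t(F)\ge W_{t'}(H)$.

Consider a zero of $H$ with $\nu>t'$, in a chart where it lies in $\Delta$. By \eqref{eq:chart}, its Jacobian satisfies $\|M^{-1}\|\ge n^{-O(1)}t$. Some column of $M^{-1}$ therefore has length at least $n^{-O(1)}t$. The $i$th column is annihilated by all rows of $M$ except the $i$th, and its product with that row is $1$. So it equals $\tau/(h_i'\tau)$, where $\tau$ is tangent to the curve obtained by omitting $h_i$. The zero is thus counted by some $Z_{k,i}(s)$ with $s=n^{O(1)}/t$.

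Let $\mathcal G$ be the intersection of the $n(n+1)$ events $\mathcal G_{k,i}$. Summing \eqref{eq:Z}, we find
$$\E\big((D-W_t(F))\mathbf 1_{\mathcal G}\big)\le\frac{n^KD}{t^2},\qquad \P(\mathcal G^c)\le4^{-n+o(n)} .$$
As $D-W_t(F)$ is an integer between $0$ and $D$, both \eqref{eq:most} and \eqref{eq:all} follow.

If linear equations are present and $t\le n^A$, take $\eps=n^{-2A}$ and use Theorem~\ref{thm:main}(a) with $B=2A$. The rest of the proof is unchanged. \qed

\subsection{Proof of Corollary \ref{cor:res}}

Part (a) is \eqref{eq:all} with $t=(4d)^n$. For (b), expose $n$ of the forms. Outside an event of probability $4^{-n+o(n)}$, they have at most $d^n$ zeros. Outside another such event, each zero satisfies \eqref{eq:exp} with $e^{-L}=1/(4d)$, in a chart where it lies in $\Delta$. The last form then vanishes at one of them with probability at most $d^nn^{K_1+1}(4d)^{-2n}\le4^{-n}$. \qed

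\section{Smoothed complexity with discrete noise}\label{sec:smooth}

A point is an \emph{approximate zero} of $F$ if the projective Newton iteration started there converges to a zero of $F$ quadratically from the first step. We use the model of \cite{BC}, in which an algorithm computes with real numbers and may draw Gaussian samples.

\begin{theorem}\label{thm:alg}
For all $d,C,A$ there is a randomized algorithm that runs in time polynomial in $n$ and has the following property. For every $P$, on input $F=P+\Xi$ it returns an approximate zero of $F$ with probability at least $1-n^{-A}$. The probability is over $\Xi$ and the random choices of the algorithm.
\end{theorem}

We need three known facts.
\begin{itemize}
\item[(i)] The Beltr\'an--Pardo algorithm follows a random zero of a Gaussian system along a segment to the input $H$. If $H$ has $D$ simple zeros, it returns an approximate zero, and the associated zero is uniformly distributed among the zeros of $H$ \cite{BP}.
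\item[(ii)] Let $\|F\|=1$, $0<\sigma\le1$ and $H=F+\sigma G$. The expected cost of this algorithm on $H$, on the event $\|\sigma G\|\le1$, is polynomial in the input size and $1/\sigma$ \cite{BC}.
\item[(iii)] There is an absolute constant $c>0$ such that every point within distance $c\,d^{-3/2}\mu(F,\zeta)^{-1}$ of a zero $\zeta$ is an approximate zero of $F$ \cite[Chapter 14]{BCSS}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Put $t=n^{(K+A+1)/2}$ and $\eta=n^{-B}$, where $B$ is a large constant. The algorithm draws $G$ and runs the Beltr\'an--Pardo algorithm on $H=F+\eta G$, giving up after a suitable polynomial number of operations. It then applies $O(\log n)$ Newton steps for $H$, which bring the point within $\eta$ of the associated zero $\zeta'$ of $H$.

Fix $F$ with $W_t(F)\ge1$. Since $\mu\ge1$, we have $\|F\|\ge1/(\sqrt d\,t)$. Apart from an exponentially unlikely event, $\|G\|\le n^{d+1}$. So (ii) applies after dividing by $\|F\|$. By Markov's inequality, the time limit can be chosen so that it is reached with probability at most $n^{-A-1}$.

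By Lemma~\ref{lem:pert}, at least $W_t(F)$ zeros of $H$ lie within $n^{K_0+d+2}\eta t$ of a zero $\zeta$ of $F$ with $\nu(F,\zeta)\le t$. If $\zeta'$ is one of them and $B$ is large enough, the output is an approximate zero of $F$ by (iii). By (i), the total probability of failure is at most
$$\E\big(1-W_t(F)/D\big)+2n^{-A-1}.$$
This bound also accounts for the inputs with $W_t(F)=0$. By \eqref{eq:most} it is at most $n^{-A}$.
\end{proof}

The Gaussian sample alone only produces a zero of a nearby system. Theorem~\ref{thm:discrete} is what guarantees that the answer solves the system we were given.

\section{Key ingredients}

Let $\Gamma=\Z+\ii\,\Z$, and let $\dg w$ be the distance from $w\in\C$ to $\Gamma$. A disc of radius $u\ge1$ contains at most $9u^2$ points of $\Gamma$.

\subsection{The inverse Littlewood--Offord theorem}

A symmetric generalized arithmetic progression (GAP) of \emph{rank} $r$ is a set
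$$\{a_1b_1+\dots+a_rb_r:\ a_l\in\Z,\ |a_l|\le N_l\}$$
with positive integers $N_l$. Its \emph{volume} is $V=\prod_l(2N_l+1)$. The GAP of rank $0$ is $\{0\}$. We use the optimal inverse theorem of Nguyen and Vu, which holds in any torsion-free abelian group.

\begin{theorem}[{\cite[Theorem 2.5]{NV}}]\label{thm:NV}
Fix $A>0$ and $0<\alpha<1$. Let $v_1,\dots,v_m\in\C$, and suppose that
$$\rho:=\sup_a\P(\pm v_1\pm\dots\pm v_m=a)\ge m^{-A},$$
where the signs are independent and uniform. For any $m^\alpha\le m'\le m$, there is a symmetric GAP of rank $r=O_{A,\alpha}(1)$ and volume $O_{A,\alpha}(\rho^{-1}(m')^{-r/2})$ that contains all but at most $m'$ of the $v_j$.
\end{theorem}

The dependence on the rank in this bound is what we will exploit. Fix $T=n^B$, and let $\Omega$ be the set of $y\in\Gamma^n$ with $|y|_\infty\le2T$. For $y\in\Omega$, put
$$\rho(y)=\sup_a\P(\ell(y)=a).$$
By the pigeonhole principle, $\rho(y)\gg(nT)^{-2}$. Apply Theorem~\ref{thm:NV} to the $2n$ numbers $y_j,\ \ii\,y_j$, with $m'=\lfloor\sqrt n\rfloor$. We obtain a GAP of rank $r(y)=O(1)$ and volume
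\begin{equation}\label{eq:vol}
V(y)\ll\rho(y)^{-1}n^{-r(y)/4},
\end{equation}
which contains both $y_j$ and $\ii\,y_j$ for all $j$ outside a set of size at most $\sqrt n$. We fix one such GAP for each $y$.

\begin{lemma}\label{lem:count}
There are $e^{o(n)}$ vectors $y\in\Omega$ with $r(y)=0$. For each fixed $s\ge1$,
$$\sum_{y\in\Omega:\ r(y)\ge s}\rho(y)^{n-1}\le e^{O(n)}n^{-sn/4}.$$
\end{lemma}

\begin{proof}
There are $e^{o(n)}$ ways to choose the exceptional indices and the values of $y$ on them. This proves the first claim.

For the second, also fix the rank $r\ge s$ and the numbers $N_1,\dots,N_r$, which can be done in $n^{O(1)}$ ways. Each remaining $y_j$ has a coefficient vector $a^{(j)}\in\Z^r$, and there are at most $V^n$ choices for these vectors. Pick at most $r$ of them that span the others. The values of $y$ at those indices determine all the rest, and they can be chosen in $n^{O(1)}$ ways.

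By \eqref{eq:vol}, every $y$ obtained in this way has
$$\rho(y)^{n-1}\le n^{O(1)}\rho(y)^n\le e^{O(n)}V^{-n}n^{-rn/4}.$$
Summing proves the lemma.
\end{proof}

\subsection{Two Fourier inequalities}

For a complex random variable $Y$, let $\phi_Y(\theta)=\E\exp(\pi\ii\Re(\theta Y))$, $\theta\in\C$. If $\xi$ is a complex sign and $w\in\C$, then $\phi_\xi(w)=\cos(\pi\Re w)\cos(\pi\Im w)$. Hence
\begin{equation}\label{eq:cos}
|\phi_\xi(w)|\le e^{-4\dg w^2}\quad\text{for all }w,\qquad
|\phi_\xi(w)|\ge e^{-10\dg w^2}\quad\text{if }\dg w\le\tfrac14 .
\end{equation}
The next lemma is a variant of Esseen's concentration inequality and its converse.

\begin{lemma}\label{lem:esseen}
For $0<T\le R$ we have, with absolute implied constants,
\begin{align}
R^2Q(Y,1/R)&\ll T^2Q(Y,1/T)+\int_{T\le|\theta|\le R}|\phi_Y(\theta)|\,d\theta,\label{eq:es1}\\
\int_{|\theta|\le R}|\phi_Y(\theta)|^2\,d\theta&\ll R^2Q(Y,1/R).\label{eq:es2}
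\end{align}
\end{lemma}

\begin{proof}
We take Fourier transforms with the characters used in $\phi_Y$. Choose a Schwartz function $\psi\ge0$ that is at least $1$ on the unit disc and whose transform is supported in the unit disc. Choose a Schwartz function $\chi$ whose transform equals $1$ on the unit disc. Write $\psi_R(w)=R^2\psi(Rw)$, and define $\chi_T$ likewise. Then
$$R^2\P(|Y-a|\le1/R)\le\E(\psi_R*\chi_T)(Y-a)+\E(\psi_R-\psi_R*\chi_T)(Y-a).$$
The first term is at most $\|\psi\|_1\sup_b\E|\chi_T(Y-b)|$ in absolute value, which is $O(T^2Q(Y,1/T))$. The function in the second term has a bounded transform supported in $T\le|\theta|\le R$. Fourier inversion now gives \eqref{eq:es1}.

If $Y'$ is an independent copy of $Y$, then
$$\int|\phi_Y(\theta)|^2e^{-|\theta|^2/R^2}d\theta=\pi R^2\,\E e^{-\pi^2R^2|Y-Y'|^2/4}\ll R^2Q(Y,1/R).$$
This gives \eqref{eq:es2}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(a)}

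As in \cite{TV}, we round the unknown vector to a lattice and count with an inverse theorem. The Lipschitz constant costs a factor $n^{O(n)}$ in the union bound. We recover this loss when the GAP has large rank. When the rank is small, we show that $x$ is very close to a coarser lattice, and on that lattice there is no loss at all.

Put
$$\Lambda=n^\lambda,\qquad T=n^B,\qquad \delta=\frac1{10\Lambda},\qquad r_0=\lceil8\lambda\rceil+4,\qquad K_1=(r_0+2)\lambda+4 .$$
For $x\in\Delta$, let $z=z(x)\in\Omega$ be a nearest point of $\Gamma^n$ to $Tx$. Since $|\ell(z)-T\ell(x)|\le n$, we have
$$Q(\ell(x),1/T)\le9(n+1)^2\rho(z).$$
We single out three kinds of points.
\begin{itemize}
\item $x$ is \emph{rich} if $\rho(z)>n^{K_1-3}T^{-2}$. Every point that violates \eqref{eq:poly} is rich.
\item $x$ has \emph{high rank} if $r(z)\ge r_0$.
\item $x$ is \emph{periodic} if there is $\theta\in\C$ with $1\le|\theta|\le T$ such that $\dg{\theta x_j}\le\delta$ for all but at most $\sqrt n$ indices $j$.
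\end{itemize}
Part (a) follows from the next three lemmas. A \emph{zero} means a common zero of $g_1,\dots,g_{n-1}$ in $\Delta$.

\begin{lemma}\label{lem:dich}
Every rich point has high rank or is periodic.
\end{lemma}

\begin{lemma}\label{lem:high}
The probability that there is a zero of high rank is at most $e^{O(n)}n^{-n}$.
\end{lemma}

\begin{lemma}\label{lem:per}
The probability that there is a periodic zero is at most $4^{-n+o(n)}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dich}]
Let $x$ be rich with $r=r(z)<r_0$. Let the GAP of $z$ have generators $b_l$, dimensions $N_l$ and volume $V$. Put $\eta=\delta/(10r_0)$. Since $\rho(z)\le1$, richness implies $T^2>n\Lambda^{r_0+2}$, and so $\eta T\ge2$.

Map each $\theta\in\Gamma$ with $|\theta|\le\eta T/2$ to the point
$$\big(\Re(\theta b_l/T)\bmod1\big)_{l\le r}$$
of the $r$-dimensional torus. There are at least $\eta^2T^2/4\gg T^2\Lambda^{-2}$ such $\theta$. Cut the $l$th circle into $\lceil N_l/\eta\rceil$ equal arcs. By \eqref{eq:vol}, the number of resulting boxes is at most
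$$V\eta^{-r}\ll T^2n^{3-K_1}\Lambda^{r_0}=T^2\Lambda^{-2}/n .$$
So two of the points fall in one box. Their difference $\theta$ satisfies $1\le|\theta|\le\eta T$, and each $\Re(\theta b_l/T)$ is within $\eta/N_l$ of an integer.

For all but $\sqrt n$ indices $j$, both $z_j$ and $\ii\,z_j$ lie in the GAP. For these $j$, the real and imaginary parts of $\theta z_j/T$ are within $r\eta$ of integers. Also $|\theta x_j-\theta z_j/T|\le\eta$. Hence $\dg{\theta x_j}\le3r_0\eta\le\delta$, and $x$ is periodic.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:high}]
If $x$ is a zero, then $|g_i(z/T)|\le\Lambda/T$ for all $i$. For fixed $z$ and $\xi^{(i)}$, this confines $\ell^{(i)}(z)\in\Gamma$ to a disc of radius $\Lambda$, which has probability at most $9\Lambda^2\rho(z)$. The equations are independent. By Lemma~\ref{lem:count}, the probability in question is at most
$$(9\Lambda^2)^{n-1}\sum_{r(z)\ge r_0}\rho(z)^{n-1}\le e^{O(n)}n^{2\lambda n-r_0n/4}\le e^{O(n)}n^{-n}.\qedhere$$
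\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:per}]
Let $x$ be a periodic zero, with period $\theta$ and exceptional set $S$. Choose $\theta'\in\delta\Gamma$ with $|\theta-\theta'|\le\delta$, so that $|\theta'|\ge1/2$. Define $y\in\Omega$ and a point $x'$ as follows.
\begin{itemize}
\item For $j\notin S$, let $y_j\in\Gamma$ be nearest to $\theta x_j$, and put $x'_j=y_j/\theta'$.
\item For $j\in S$, put $y_j=0$, and let $x'_j\in(\delta/T)\Gamma$ be nearest to $x_j$.
\end{itemize}
Then $|\theta'|\,|x-x'|_\infty\le2\delta$. In particular $x'\in2\Delta$, and
\begin{equation}\label{eq:near}
|\theta'g_i(x')|\le1/5\qquad(1\le i\le n-1).
\end{equation}

There are $e^{o(n)}$ choices for $\theta'$, $S$ and $(x'_j)_{j\in S}$. Together with $y$ they determine $x'$. Fix all of these data, and bound the probability of \eqref{eq:near} for one $i$ in two ways.

First condition on all signs except the coefficients of $x_j$, $j\notin S$. Then $\theta'g_i(x')$ equals $\ell^{(i)}(y)$ plus a constant. A disc of radius $1/5$ contains at most one point of $\Gamma$, so the probability is at most $\rho(y)$.

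Next condition on all signs except $\xi^{(i)}$. Then $\xi^{(i)}$ must lie in a disc of radius $2/5$, so the probability is at most $1/4$.

Use the first bound when $r(y)\ge1$ and the second when $r(y)=0$. By Lemma~\ref{lem:count}, the total is at most
$$e^{o(n)}\big(e^{O(n)}n^{-n/4}+e^{o(n)}4^{-(n-1)}\big)=4^{-n+o(n)}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:main}(b)}

Keep $\Lambda=n^\lambda$ and $K_1$ from the previous section. Put $L'=10L+1$. Choose $B$ so large that
\begin{equation}\label{eq:A}
A:=B-16L'-K_1/2-1\quad\text{satisfies}\quad A/5\ge K_1+2\lambda+4,
\end{equation}
and let $T=n^B$. This choice is possible because $K_1$ does not depend on $B$.

Call $x\in\Delta$ \emph{regular} if it satisfies \eqref{eq:poly} for this $B$. Condition on the $q^{(i)}$ and apply part (a). This shows that, with probability at least $1-4^{-n+o(n)}$, all zeros are regular. It remains to exclude regular zeros that violate \eqref{eq:exp}.

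\subsection{Regular points have few near-periods}

\begin{lemma}\label{lem:few}
If $x$ is regular, then one of the sets $I\in\{I_1,I_2\}$ has the following property. For every $R\ge T$,
\begin{equation}\label{eq:few}
\operatorname{Area}\Big\{s\in\C:\ |s|\le R,\ \sum_{l\in I}\dg{sx_l}^2\le L'\Big\}\le n^{-A}R^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell_I=\sum_{l\in I}\xi_lx_l$. By independence and \eqref{eq:cover},
$$Q(\ell_{I_1},1/T)\,Q(\ell_{I_2},1/T)\le Q(\ell(x),2/T)\le36\,n^{K_1-2B}.$$
So one of the two sets satisfies $Q(\ell_I,1/T)\le6n^{K_1/2-B}$.

For $s$ in the set in \eqref{eq:few}, let $S=\{l\in I:\dg{sx_l}>1/4\}$. Then $|S|\le16L'$, so there are at most $n^{16L'}$ possibilities for $S$. By \eqref{eq:cos}, we have $|\phi_{\ell_{I\setminus S}}(s)|\ge e^{-10L'}$. By \eqref{eq:es2}, the points $s$ that give a particular $S$ have area
$$\ll R^2Q(\ell_{I\setminus S},1/R)\le4^{|S|}R^2Q(\ell_I,1/T)\ll n^{K_1/2-B}R^2 .$$
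Summing over $S$ proves the lemma.
\end{proof}

\subsection{The first resonance}

Call $\theta\in\C$ a \emph{resonance} of $x$ if
$$\sum_{j\in I_1,\ l\in I_2}\dg{\theta x_jx_l}^2\le Ln .$$
The smallest resonance will play the part of the least common denominator in the work of Rudelson and Vershynin \cite{RV}.

Put $Y(x)=\ell(x)+q(x)$. If $\theta$ is not a resonance, then $|\phi_{Y(x)}(\theta)|\le e^{-4Ln}$ by \eqref{eq:cos}. Suppose that $x$ is regular, that $T\le R\le e^{Ln}$, and that $x$ has no resonance with $T\le|\theta|<R$. Since $Q(Y(x),1/T)\le Q(\ell(x),1/T)$, inequality \eqref{eq:es1} gives
\begin{equation}\label{eq:first}
Q(Y(x),1/R)\le n^{K_1+1}R^{-2}.
\end{equation}
For $R=e^{Ln}$ this is \eqref{eq:exp}. A regular point that violates \eqref{eq:exp} therefore has a resonance with $T\le|\theta|<e^{Ln}$.

For $R=2^kT\le e^{Ln}$ and $I\in\{I_1,I_2\}$, let $\mathcal X(R,I)$ be the set of regular points $x$ with two properties:
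\begin{itemize}
\item \eqref{eq:few} holds for $I$ at every radius that is at least $T$;
\item the smallest modulus of a resonance with $|\theta|\ge T$ lies in $[R,2R)$.
\end{itemize}
These $O(n)$ sets contain all regular points that violate \eqref{eq:exp}. Every point of $\mathcal X(R,I)$ satisfies \eqref{eq:first}.

\begin{lemma}\label{lem:net}
The set $\mathcal X(R,I)$ has a subset of size at most $e^{O(n)}(nR)^{2n+2}n^{-An/5}$ that comes within $1/R$ of each of its points, in the norm $|\cdot|_\infty$.
\end{lemma}

\begin{proof}
Let $J$ be the complement of $I$, and put $r=1/(nR)$. For each $x\in\mathcal X(R,I)$, fix a resonance $\theta$ with $R\le|\theta|<2R$. Among the pairs $(\theta,x_I)$ that arise, select at most $e^{O(n)}(nR)^{2|I|+2}$ so that every pair has a selected pair $(\theta',x'_I)$ with
$$|\theta-\theta'|\le1/n,\qquad|x_I-x'_I|_\infty\le r .$$

Fix a selected pair and consider the points $x$ assigned to it. By Markov's inequality, at least $n/5$ indices $j\in J$ satisfy
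$$\sum_{l\in I}\dg{\theta x_jx_l}^2\le5L .$$
We specify $\lceil n/5\rceil$ such indices at a cost of $2^n$. For one of these $j$ and any $w$ with $|w-x_j|\le r$, we have $|\theta'wx'_l-\theta x_jx_l|\le6/n$ for all $l\in I$. So the whole disc of radius $r$ about $x_j$ lies in
$$\mathcal B=\Big\{w:\ |w|\le2,\ \sum_{l\in I}\dg{\theta'wx'_l}^2\le L'\Big\}.$$

The set $\mathcal B$ depends only on the selected pair. Its area is at most $4n^{-A}$, by \eqref{eq:few} for $x'_I$ at radius $2|\theta'|$. A packing argument now covers the possible values of $x_j$ by $O(n^{-A}r^{-2})$ discs of radius $2r$. For each other index in $J$, we cover the unit disc by $O(r^{-2})$ such discs.

Thus $\mathcal X(R,I)$ is covered by $e^{O(n)}(nR)^{2n+2}n^{-An/5}$ polydiscs of radius $2r$. Take one point of $\mathcal X(R,I)$ from each polydisc that meets it. Since $4r\le1/R$, these points form the required subset.
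\end{proof}

\subsection{The union bound}

Suppose that $\mathcal X(R,I)$ contains a zero. Then some point $x'$ of the subset in Lemma~\ref{lem:net} satisfies $|g_i(x')|\le\Lambda/R$ for all $i$. For fixed $x'$ these $n-1$ events are independent. By \eqref{eq:cover} and \eqref{eq:first}, each has probability at most $9\Lambda^2n^{K_1+1}R^{-2}$.

The probability that $\mathcal X(R,I)$ contains a zero is therefore at most
$$e^{O(n)}(nR)^{2n+2}n^{-An/5}\big(\Lambda^2n^{K_1+1}R^{-2}\big)^{n-1}
\le e^{O(n)}R^4\,n^{(K_1+2\lambda+3-A/5)n}.$$
Since $R\le e^{Ln}$, condition \eqref{eq:A} makes this at most $e^{O(n)}n^{-n}$. Summing over the $O(n)$ choices of $R$ and $I$ completes the proof of Theorem~\ref{thm:main}. \qed

\section{Other kinds of noise}

All our bounds are uniform in $P$. By conditioning, they therefore hold for any noise of the form $\Xi+\Xi'$, where $\Xi'$ is independent of $\Xi$ and has polynomially bounded coefficients. The coefficients of $\Xi'$ may depend on one another. After rescaling, this covers noise whose real and imaginary parts are independent and either binomial or uniform on an even number of consecutive integers, with polynomial range. It also covers fixed-point input with $O(\log n)$ binary digits in which only the last digit of each real number is random.

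Three limitations remain. The degrees must be bounded, because Theorem~\ref{thm:NV} requires polynomial concentration. The noise must affect both real and imaginary parts, because Lemma~\ref{lem:dich} uses both $z_j$ and $\ii\,z_j$, so real signs alone are not covered. Finally, the exponent $K$ that comes out of the proof is of order $(C+d)^2$, and we have not tried to reduce it.

\begin{thebibliography}{99}

\bibitem{BP} C. Beltr\'an and L. M. Pardo, Fast linear homotopy to find approximate zeros of polynomial systems, \emph{Found. Comput. Math.} 11 (2011), 95--129.

\bibitem{BCSS} L. Blum, F. Cucker, M. Shub and S. Smale, \emph{Complexity and Real Computation}, Springer, 1998.

\bibitem{BC} P. B\"urgisser and F. Cucker, On a problem posed by Steve Smale, \emph{Ann. of Math.} 174 (2011), 1785--1836.

\bibitem{EPR} A. Erg\"ur, G. Paouris and J. M. Rojas, Smoothed analysis for the condition number of structured real polynomial systems, \emph{Math. Comp.} 90 (2021), 2161--2184.

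\bibitem{HC} H. He and G. Cheng, The smallest singular value of a random sign matrix: the Spielman--Teng conjecture, arXiv:2611.32090.

\bibitem{HSW} X. Hu, Z. Song and X. Wu, Sharp singularity asymptotics for discrete random matrices, arXiv:2609.39463.

\bibitem{JSS} V. Jain, A. Sah and M. Sawhney, On the smoothed analysis of the smallest singular value with discrete noise, \emph{Bull. Lond. Math. Soc.} 54 (2022), 369--388.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{KZ} G. Kozma and O. Zeitouni, On common roots of random Bernoulli polynomials, \emph{Int. Math. Res. Not.} (2013), 4334--4347.

\bibitem{La} P. Lairez, A deterministic algorithm to compute approximate roots of polynomial systems in polynomial average time, \emph{Found. Comput. Math.} 17 (2017), 1265--1292.

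\bibitem{Ng} H. Nguyen, On a condition number of general random polynomial systems, \emph{Math. Comp.} 85 (2016), 737--757.

\bibitem{NV} H. Nguyen and V. Vu, Optimal inverse Littlewood--Offord theorems, \emph{Adv. Math.} 226 (2011), 5298--5319.

\bibitem{RV} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, \emph{Adv. Math.} 218 (2008), 600--633.

\bibitem{Sm} S. Smale, Mathematical problems for the next century, \emph{Math. Intelligencer} 20 (1998), no. 2, 7--15.

\bibitem{ST} D. A. Spielman and S.-H. Teng, Smoothed analysis of algorithms, \emph{Proceedings of the International Congress of Mathematicians}, Vol. I (Beijing, 2002), 597--606.

\bibitem{TV} T. Tao and V. Vu, The condition number of a randomly perturbed matrix, \emph{Proceedings of the 39th ACM Symposium on Theory of Computing} (2007), 248--255.

\bibitem{Tik} K. Tikhomirov, Singularity of random Bernoulli matrices, \emph{Ann. of Math.} 191 (2020), 593--634.

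\end{thebibliography}

\end{document}
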